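\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ahyp}{\operatorname{rank}_{\text{\rm a-hyp}}}
\newcommand{\rrank}{\operatorname{rank}_{\mathbb{R}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{A direct proof of the a-hyperbolic rank theorem}
\author{Claude}
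\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boche\'nski and Tralle gave two conditions, in terms of the a-hyperbolic rank,
under which a homogeneous space $G/H$ of reductive type does or does not admit a
discontinuous action of a group that is not virtually abelian. Their proof rests
on Benoist's criterion and on Okuda's description of antipodal hyperbolic orbits.
We give a short proof which assumes neither and uses only textbook Lie theory.
Non-existence follows by taking a limit of normalized conjugation operators, and
existence follows from one norm inequality for words in two conjugate elements.
The consequence for compact Clifford-Klein forms is also proved directly.
\end{abstract}

\section{Introduction}

Let $G$ be a connected semisimple linear real Lie group. Let $H\subset G$ be a
reductive subgroup, by which we mean a closed subgroup with finitely many
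components whose Lie algebra is stable under a Cartan involution of $G$. A
subgroup $\Gamma\subset G$ acts \emph{discontinuously} on $G/H$ if
$\Gamma\cap CHC$ is finite for every compact set $C\subset G$. Such a subgroup is
discrete, and $\Gamma\backslash G/H$ is called a \emph{Clifford-Klein form}. One
would like to know how large $\Gamma$ can be, and in particular whether the form
can be compact; see the survey \cite{ky}. Kobayashi \cite{kob1} proved that
$\Gamma$ can be infinite exactly when $G$ has larger real rank than $H$. Benoist
\cite{ben} determined when $\Gamma$ can fail to be virtually abelian, in terms of
the position of $H$ in $G$. Boche\'nski and Tralle \cite{bt} then found sufficient
conditions, for existence and for non-existence, which depend only on the abstract
Lie algebras $\fg$ and $\fh$.

The aim of this note is a simpler proof of their result, which is stated below as
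Theorem~\ref{main}. The argument in \cite{bt} reduces the theorem to Benoist's
criterion by means of Okuda's work on adjoint orbits \cite{ok}. Most of the
difficulty lies in the criterion, which recent papers such as \cite{bm,kot} still
quote from \cite{ben}. We therefore prove everything that is needed, in four steps.
\begin{enumerate}
\item Adjoint orbits are replaced by a suitable choice of Weyl chamber
(Lemma~\ref{chamber}). This is a compressed form of the covering argument in
\cite{bt}.
\item For non-existence, \cite[\S\S 3.2--3.3]{ben} computes the growth of
$g^pfg^{-p}$ from a Jordan form, deduces that $\Gamma$ is torsion modulo its
center, and concludes with the theorems of Schur and Burnside and the finite
generation of discrete nilpotent subgroups. We conjugate by an arbitrary sequence
instead of the powers of one element. This shows at once that conjugacy classes
are finite, and none of those tools is needed (Proposition~\ref{abelian}).
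\item For existence, \cite[\S\S 6--7]{ben} develops a theory of
$\varepsilon$-Schottky groups. We use two generators that are conjugate to each
other, and to their inverses, under a maximal compact subgroup. A single
inequality then gives freeness and discontinuity together
(Proposition~\ref{free}).
\item Virtually abelian groups are excluded from compact forms in
\cite[\S 4]{ben} by a reduction to real rank one, and by a shorter argument in
\cite[Appendix A]{ow}. We use a fixed vector in the zero weight space
(Section~\ref{compact}).
\end{enumerate}

The overall strategy is Benoist's. The ideas of reading the Cartan projection from
norms in representations, of comparing the conjugates of a Zariski generic element
with those of its inverse, and of controlling the Cartan projection of a ping-pong
group all come from \cite{ben}. Ping-pong with proximal elements goes back to Tits
\cite{tits}, and limits of normalized operators are a familiar device of
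Furstenberg \cite{fur}. Our contribution is the shorter route through these ideas.
Benoist also obtains Zariski dense groups and works over all local fields. Neither
is part of Theorem~\ref{main}, and we do not recover these refinements.

Standard facts on Lie groups and algebraic groups are taken from \cite{kn} and
\cite{bor}.

\section{The a-hyperbolic rank}

Passing from $H$ to its identity component does not affect discontinuity, or the
compactness of $G/H$ or $\Gamma\backslash G/H$. So we assume that $H$ is
connected. We also assume that $G$ is non-compact, since otherwise there is
nothing to prove.

Let $\theta$ be a Cartan involution preserving $\fh$, let $\fg=\fk+\fp$ be the
Cartan decomposition, and let $K$ be the compact connected subgroup with Lie
algebra $\fk$. Extend a maximal abelian subspace $\fa_h$ of $\fp\cap\fh$ to a
maximal abelian subspace $\fa$ of $\fp$. Their dimensions are $\rrank\fh$ and
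$\rrank\fg$. Let $W$ be the restricted Weyl group, $\fa^+$ a closed Weyl chamber,
$w_0\in W$ the longest element and $\iota=-w_0$. The \emph{Cartan projection}
$\mu:G\to\fa^+$ is defined by $g\in K\exp(\mu(g))K$. It satisfies
$\mu(g^{-1})=\iota\mu(g)$.

\begin{definition}
Put $\fb=\{Y\in\fa\mid w_0Y=-Y\}$, and define $\fb_h\subset\fa_h$ in the same way
from the restricted Weyl group of $\fh$. The \emph{a-hyperbolic ranks} are
$\ahyp\fg=\dim\fb$ and $\ahyp\fh=\dim\fb_h$.
\end{definition}

The space $\fb$ meets the interior of $\fa^+$, since $Y+\iota Y$ is interior
whenever $Y$ is. In particular $\fb\cap\fa^+$ spans $\fb$. Our definition is that
of \cite{bo}, and it agrees with the original one in \cite{bt}, which uses the
opposition involution of $\fg^{\C}$. Indeed, both involutions send $Y\in\fa^+$ to
the unique dominant element conjugate to $-Y$. The center of $\fh$ contributes
nothing to $\fb_h$, because the Weyl group fixes it.

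\begin{lemma}\label{chamber}
The chamber $\fa^+$ can be chosen so that $\fb_h\subset\fb$.
\end{lemma}

\begin{proof}
Finitely many closed chambers cover $\fb_h$, so one of them contains a non-empty
open subset of $\fb_h$. Take this chamber as $\fa^+$. Every $Y\in\fb_h\cap\fa^+$
is conjugate to $-Y$ under $K\cap H$, so
$\iota Y=\mu(\exp(-Y))=\mu(\exp Y)=Y$. These vectors span $\fb_h$.
\end{proof}

We fix such a chamber from now on.

\subsection{Norms and the Cartan projection}

The two lemmas of this subsection are well known (see
\cite[\S\S 2.3, 2.4, 5.2]{ben} and \cite{kob2}). We prove them in the form we need.

\begin{lemma}\label{reps}
There are a basis $\chi_1,\dots,\chi_r$ of $\fa^*$, representations $\rho_i$ of
$G$ on Euclidean spaces $V_i$, and unit vectors $v_i\in V_i$ of weight $\chi_i$,
with the following properties.
\begin{enumerate}
\item[\rm(a)] $\rho_i(K)$ consists of orthogonal operators and $\rho_i(\exp\fa)$
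of symmetric ones. The entries of $\rho_i(g)$ are polynomials in those of
$\Ad(g)$.
\item[\rm(b)] $\log\|\rho_i(g)\|=\chi_i(\mu(g))\geq0$ for all $g\in G$.
\item[\rm(c)] If $X$ is interior to $\fa^+$, then
$e^{-t\chi_i(X)}\rho_i(\exp tX)$ tends to the orthogonal projection onto
$\R v_i$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\fg=\fn^-+\fg_0+\fn$ for the restricted root decomposition, and let
$\alpha_1,\dots,\alpha_r$ be the simple roots. Let $\fu_i$ be the sum of the
positive root spaces whose roots involve $\alpha_i$, and put $d_i=\dim\fu_i$. Give
$\Lambda^{d_i}\fg$ the inner product induced by $-B(\cdot,\theta\,\cdot)$, where
$B$ is the Killing form. Let $v_i$ be a unit vector in the line
$\Lambda^{d_i}\fu_i$, and let $V_i$ be the submodule it generates. Then (a) holds.

The weight $\chi_i\neq0$ of $v_i$ is the sum of the roots in $\fu_i$, with
multiplicities. For $j\neq i$ the reflection in $\alpha_j$ permutes these roots,
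so $\chi_i\perp\alpha_j$. Hence the $\chi_i$ form a basis. The line $\R v_i$ is
stable under $\fg_0+\fn$, so $V_i=U(\fn^-)v_i$. Thus every weight of $\fa$ on
$v_i^\perp\subset V_i$ is $\chi_i$ minus a non-empty sum of positive roots. This
gives (b) and (c).
\end{proof}

We measure distances in $\fa$ with the norm $|Y|=\max_i|\chi_i(Y)|$. By (b),
\begin{equation}\label{norm}
|\mu(g)-\mu(g')|=\max_i\left|\log\frac{\|\rho_i(g)\|}{\|\rho_i(g')\|}\right|.
\end{equation}

\begin{lemma}\label{proper}
A subgroup $\Gamma\subset G$ acts discontinuously on $G/H$ if and only if, for
every $R$, only finitely many $\gamma\in\Gamma$ satisfy
$\dist(\mu(\gamma),W\fa_h)\leq R$.
\end{lemma}

\begin{proof}
Since $H\subset K\exp(\fa_h)K$, we have $\mu(H)\subset W\fa_h$. For compact $C$,
formula \eqref{norm} and the submultiplicativity of norms show that $\mu(CHC)$
lies within bounded distance of $\mu(H)$. Conversely, if $\mu(g)=Y+Z$ with
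$Y\in W\fa_h$ and $|Z|\leq R$, then $g\in KHK\exp(Z)K\subset CHC$ for the compact
set $C=K\exp\{Z\in\fa\mid |Z|\leq R\}K$.
\end{proof}

\subsection{Virtually abelian subgroups and free subgroups}

The first proposition is the real case of \cite[Theorem 3.3]{ben}, with a shorter
proof.

\begin{proposition}\label{abelian}
Let $\Gamma\subset G$ be a subgroup. Suppose that for every $R$ only finitely many
$\gamma\in\Gamma$ satisfy $|\mu(\gamma)-\mu(\gamma^{-1})|\leq R$. Then $\Gamma$ is
virtually abelian.
\end{proposition}

\begin{proof}
After passing to a subgroup of finite index, the linear group $\Gamma$ is
irreducible in the Zariski topology. Each conjugacy class of $\Gamma$ is then
irreducible, so it is either a point or infinite. It suffices to rule out the
second case. Suppose that $x,g_n\in\Gamma$ and that the elements
$x_n=g_nxg_n^{-1}$ are pairwise distinct.

Let $E_i\subset\operatorname{End}V_i$ be the linear span of $\rho_i(\Gamma)$.
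Conjugation by $\rho_i(g_n)$ is a linear operator on $E_i$; call its norm
$c_{i,n}$. Along a subsequence, these operators divided by $c_{i,n}$ converge, for
each $i$, to an operator $T_i\neq0$. So for every $y\in\Gamma$,
\begin{equation}\label{limit}
\|\rho_i(g_nyg_n^{-1})\|/c_{i,n}\longrightarrow\|T_i(\rho_i(y))\|.
\end{equation}
Each of the $2r$ conditions $T_i(\rho_i(y^{\pm1}))\neq0$ defines a non-empty
Zariski open subset of $\Gamma$. By irreducibility, some $y$ satisfies all of them.

Put $y_n=g_nyg_n^{-1}$. By \eqref{limit}, the ratios
$\|\rho_i(y_n)\|/\|\rho_i(y_n^{-1})\|$ have finite positive limits. So
$\mu(y_n)-\mu(y_n^{-1})$ is bounded by \eqref{norm}, and $y_n$ takes only finitely
many values. Using \eqref{limit} again, we see that the $c_{i,n}$ are bounded. But
$\|\rho_i(x_n^{\pm1})\|\leq c_{i,n}\|\rho_i(x^{\pm1})\|$, so $\mu(x_n)$ and
$\mu(x_n^{-1})$ are bounded by Lemma~\ref{reps}(b). This contradicts the
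hypothesis.
\end{proof}

\begin{proposition}\label{free}
Let $X\in\fb$ be interior to $\fa^+$. There are $k\in K$ and $M>0$ such that, for
all large $t$, every reduced word $\gamma$ of length $n\geq1$ in $a=\exp(tX)$ and
$kak^{-1}$ satisfies
$$|\mu(\gamma)-ntX|\leq Mn.$$
\end{proposition}

\begin{proof}
Let $m\in K$ represent $w_0$, so that $mam^{-1}=a^{-1}$. The two generators and
their inverses are the elements $xax^{-1}$ with $x\in\{1,m,k,km\}$. If $xax^{-1}$
and $x'ax'^{-1}$ are adjacent letters of a reduced word, then $x^{-1}x'$ lies in
the finite set
$$F=\{1\}\cup\{y^{-1}k^{\pm1}z\mid y,z\in\{1,m\}\}\subset K.$$
Hence $\mu(\gamma)=\mu(g)$ for a product $g=(f_1a)\cdots(f_na)$ with all
$f_j\in F$.

Each function $k\mapsto\langle\rho_i(y^{-1}k^{\pm1}z)v_i,v_i\rangle$ is analytic
on the connected group $K$ and takes the value $1$ somewhere. So we can choose $k$
at which none of them vanishes. Then fix $c\in(0,1)$ with
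$|\langle\rho_i(f)v_i,v_i\rangle|>c$ for all $i$ and all $f\in F$.

Fix $i$, drop it from the notation, and consider the cone
$\Omega=\{u\in V\mid|\langle u,v\rangle|\geq c\|u\|\}$. For $f\in F$ and unit
vectors $u\in\Omega$, Lemma~\ref{reps}(c) gives
$$e^{-t\chi(X)}\rho(fa)u\longrightarrow\langle u,v\rangle\rho(f)v
\qquad\text{uniformly as }t\to\infty.$$
By the choice of $c$, these limits form a compact subset of the interior of
$\Omega$. So $\rho(fa)\Omega\subset\Omega$ for all large $t$. Moreover, for
$u\in\Omega$,
$$\|\rho(fa)u\|\geq|\langle\rho(a)u,v\rangle|\geq c\,e^{t\chi(X)}\|u\|.$$
Applying the $n$ factors of $g$ in turn to $v\in\Omega$, we get
$$c^ne^{nt\chi(X)}\leq\|\rho(g)\|\leq\|\rho(a)\|^n=e^{nt\chi(X)}.$$
By Lemma~\ref{reps}(b), this is the claim with $M=\log(1/c)$.
\end{proof}

\subsection{Main result}

\begin{theorem}[{Boche\'nski and Tralle \cite[Theorem 8]{bt}}]\label{main}
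Let $H$ be a reductive subgroup, with finitely many components, of a connected
semisimple linear Lie group $G$.
\begin{enumerate}
\item If $\ahyp\fg=\ahyp\fh$, then every subgroup of $G$ acting discontinuously on
$G/H$ is virtually abelian. Moreover, $G/H$ has no compact Clifford-Klein form
unless it is itself compact.
\item If $\ahyp\fg>\rrank\fh$, then some discrete subgroup of $G$ which is not
virtually abelian acts discontinuously on $G/H$. It can be taken to be free of
rank two.
\end{enumerate}
\end{theorem}

The exception for compact $G/H$ is left implicit in \cite{bt}. The case $H=G$
shows that it is needed.

\begin{proof}
1. Lemma~\ref{chamber} and the equality of dimensions give
$\fb=\fb_h\subset\fa_h$. For every $\gamma\in G$ the vector
$\frac12(\mu(\gamma)+\iota\mu(\gamma))$ lies in $\fb$, so
$$\dist(\mu(\gamma),W\fa_h)\leq\tfrac12|\mu(\gamma)-\mu(\gamma^{-1})|.$$
By Lemma~\ref{proper}, a group acting discontinuously satisfies the hypothesis of
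Proposition~\ref{abelian}, so it is virtually abelian. The statement on compact
forms then follows from Proposition~\ref{cocompact} below, since $\fb\subset\fh$.

2. Since $\dim\fb>\dim\fa_h$, the set $W\fa_h$ meets $\fb$ in finitely many proper
subspaces. So there is $X\in\fb$, interior to $\fa^+$, with
$\delta=\dist(X,W\fa_h)>0$. Apply Proposition~\ref{free}, with $t$ so large that
also $t\delta\geq M+1$. Every reduced word $\gamma$ of length $n\geq1$ then
satisfies
$$\dist(\mu(\gamma),W\fa_h)\geq nt\delta-Mn\geq n.$$
In particular $\gamma\neq1$, so $a$ and $kak^{-1}$ generate a free group of rank
two. There are finitely many words of each length, so this group acts
discontinuously by Lemma~\ref{proper}. Being torsion-free, it also acts freely.
\end{proof}

\begin{remark}
Part 1 of the proof works whenever $\fb\subset w\fa_h$ for some $w\in W$, and
part 2 works whenever there is no such $w$. So the same lines prove Benoist's
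criterion over $\R$, apart from its statement on Zariski density.
\end{remark}

\begin{example}
For $\mathfrak{sl}(n,\R)$ we have $\iota(t_1,\dots,t_n)=(-t_n,\dots,-t_1)$, so the
a-hyperbolic rank is $\lfloor n/2\rfloor$. For $\mathfrak{sp}(q,\R)$ we have
$w_0=-1$, so both ranks equal $q$. Hence, for $2\leq 2q\leq n$, a group which is
not virtually abelian acts discontinuously on $SL(n,\R)/Sp(q,\R)$ exactly when
$q<\lfloor n/2\rfloor$.
\end{example}

\section{Compact Clifford-Klein forms}\label{compact}

It remains to exclude compact forms with virtually abelian $\Gamma$. This is a
case of \cite[Corollary 4.1]{ben}, and the following argument makes that reference
unnecessary.

\begin{proposition}\label{cocompact}
Suppose that $\fb\subset\fh$ and that $G=\Gamma CH$, where $\Gamma$ is a virtually
abelian subgroup and $C$ is compact. Then $G/H$ is compact.
\end{proposition}

\begin{proof}
Let $G_{\C}$ be the adjoint group of $\fg^{\C}$. After passing to a subgroup of
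finite index and enlarging $C$, we may assume that the Zariski closure of
$\Ad\Gamma$ in $G_{\C}$ is connected and abelian. It is then the product of a torus
$T$ and a unipotent group $N$. Every non-zero finite-dimensional $G_{\C}$-module
contains a non-zero $\Gamma$-fixed vector. Indeed, $0$ is a weight of the module
because $G_{\C}$ is adjoint. So the space of $T$-fixed vectors is non-zero, and the
unipotent group $N$, which preserves this space, fixes a non-zero vector in it.

Let $d=\dim\fh$, and let $\xi$ span the line
$\Lambda^d\fh\subset\Lambda^d\fg$. Since $H$ is connected and reductive, it fixes
$\xi$. The forms $\lambda\in(\Lambda^d\fg^{\C})^*$ for which
$g\mapsto\lambda(g\xi)$ is bounded on $G$ make up a $G$-stable complex subspace,
hence a $G_{\C}$-submodule. This submodule contains every $\Gamma$-fixed form,
because $G=\Gamma CH$. A complementary submodule therefore has no non-zero
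$\Gamma$-fixed vector, and must vanish. Thus the orbit $G\xi$ is bounded.

Each element of $\fp$ acts diagonalizably with real eigenvalues, so it must
annihilate $\xi$, and hence it normalizes $\fh$. Then so does
$\fg'=\fp+[\fp,\fp]$, the sum of the non-compact simple ideals of $\fg$. The ideal
$\fh\cap\fg'$ of $\fg'$ contains $\fb$. So it contains an interior point of
$\fa^+$, which has a non-zero component in every simple ideal of $\fg'$. Hence
$\fg'\subset\fh$, and $G=K\exp\fp=KH$.
\end{proof}

\end{document}
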